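\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Il}{Il}
\DeclareMathOperator{\IS}{IS}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\title[Integer distances to faces of periodic sails]
{Integer distances to the faces of periodic two-dimensional
continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an identity relating the edges of a periodic two-dimensional
Klein sail to the integer distances from the origin to its faces. It
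implies that every such sail has a triangular face at distance greater
than one. We also construct a periodic sail with no face at distance
one. This settles a three-part conjecture of Karpenkov: two parts are
true and one is false. As an application, every lattice in a totally
real cubic field has an indecomposable element off its sail, and this
element is unique up to units only for the sails of the simplest cubic
orders.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction and background}

The aim of this paper is to decide whether every periodic
two-dimensional sail must contain a triangle, a face at integer
distance one from the origin, and a face at a greater distance. The
answers are yes, no, and yes.

\subsection{General definitions}

Let $\Lambda\subset\R^3$ be a lattice of rank three with origin $O$.
Its points are called \emph{integer}, and so are segments and polygons
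with vertices in $\Lambda$. A linear function is \emph{primitive} if
it maps $\Lambda$ onto $\Z$. An integer triangle or tetrahedron is
\emph{empty} if its vertices are its only integer points.

The \emph{integer length} $\Il(e)$ of an integer segment $e$ is the
number of its integer points minus one. The \emph{integer area}
$\IS(F)$ of an integer polygon $F$ is its area, normalized so that the
empty triangles in its plane have area one.

\begin{definition}
Let $F$ be an integer polygon whose plane misses $O$. Exactly one
primitive function $\delta_F$ is constant and positive on $F$. Its
value $r(F)$ on $F$ is the \emph{integer distance} of $F$. We put
$\ell_F=\delta_F/r(F)$. The pyramid with apex $O$ and base $F$ is
\emph{completely empty} if all its integer points other than $O$ lie
in $F$.
\end{definition}

The vertices of a triangle $F$ generate a sublattice of index
$r(F)\IS(F)$.

\subsection{Definition of periodic sails}

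Embed a totally real cubic field $K$ in $\R^3$ by its three real
embeddings. Let $\Lambda\subset K$ be a lattice of rank three, and let
$C$ be the open positive octant.

\begin{definition}
The boundary of the convex hull of $\Lambda\cap C$ is the \emph{sail}
of $\Lambda$. Sails of this form are called \emph{periodic}. Two sails
are \emph{equivalent} if some isomorphism of their lattices carries
one to the other.
\end{definition}

Up to equivalence, these are the sails of the octants cut out by the
invariant planes of matrices in $SL(3,\Z)$ with real eigenvalues and
irreducible characteristic polynomial.

We use the following standard facts, see~\cite{Tsu,KarBook}. The sail
is a locally finite union of compact convex integer polygons, its
\emph{faces}, and it meets each ray of $C$ issuing from $O$ exactly
once. For a face $F$ we have $\ell_F\ge1$ on $\Lambda\cap C$, with
equality only on $F$. The totally positive $\varepsilon\in K$ with
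$\varepsilon\Lambda=\Lambda$ form a group $\Xi\cong\Z^2$. It acts
freely on the vertices, edges and faces of the sail. The quotient is a
torus divided into finitely many cells, called the \emph{torus
decomposition}.

\subsection{Faces of periodic sails}

Many torus decompositions have been computed, among others by
E.~I.~Korkina~\cite{Kor}, G.~Lachaud~\cite{Lac}, A.~D.~Bryuno and
V.~I.~Parusnikov~\cite{BP}, and O.~N.~Karpenkov~\cite{KarTori}. The
examples support the following statement.

\begin{conj}[O.~N.~Karpenkov {\cite[Conjecture 12]{KarOpen}}]
The torus decomposition of every periodic sail contains
\begin{enumerate}
\item[(a)] a triangle;
\item[(b)] a face at integer distance one;
\item[(c)] a face at integer distance greater than one.
\end{enumerate}
\end{conj}

Parts (b) and (c) already appear as questions in~\cite{KarThree}. That
note shows that the analogue of (c) fails for three-dimensional sails
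and leaves the two-dimensional case open. According to~\cite{KarOpen},
it was not even known whether a torus decomposition can consist of a
single quadrangle. G.~Aggarwal and K.~Andritsch~\cite{AA} recently
proved that face types equidistribute for almost every sail, and on
average over periodic sails of large discriminant. These results do
not apply to an individual periodic sail.

Part (c) also has an arithmetic meaning. A point of $\Lambda\cap C$ is
\emph{indecomposable} if it is not a sum of two points of
$\Lambda\cap C$. In real quadratic fields all indecomposable elements
lie on the sail. The first cubic family to be described was that of
the \emph{simplest cubic orders} $\Z[\rho_a]$ of D.~Shanks~\cite{Sha},
where
$$
\rho_a^3=a\rho_a^2+(a+3)\rho_a+1,\qquad a\in\Z,\quad a\ge-1 .
$$
By the work of V.~Kala with M.~Tinkov\'a~\cite{KT} and with
S.~H.~Man~\cite{KM}, the maximal orders of this form have exactly one
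indecomposable element off the sail, up to totally positive units.

\subsection{Description of the paper}

The results are stated in Section~1. In Section~2 we prove an identity
for periodic sails (Theorem~A). In Section~3 we deduce parts (a) and
(c) of the conjecture in a sharp quantitative form (Theorem~B and
Corollary~D). Section~4 contains the counterexample to part (b)
(Theorem~C). Section~5 lists some remaining questions.

\section{Formulation of main results}

\subsection{An identity for periodic sails}

\begin{definition}
Let $e$ be the common edge of faces $F$ and $F'$. Let $\nu_e$ be the
primitive function that vanishes on $e$ and is nonnegative on $F$. The
\emph{bend} $\kappa(e)$ is defined by
\begin{equation}\label{bend}
\ell_{F'}-\ell_F=\kappa(e)\,\nu_e .
\end{equation}
\end{definition}

The bend does not depend on the order of the two faces. It is
positive, because $\ell_{F'}>1=\ell_F$ on $F\setminus e$.

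\begin{thmA}
For every periodic sail
$$
\sum_e \Il(e)\,\kappa(e)=\sum_F\IS(F)\Big(r(F)-\frac1{r(F)}\Big),
$$
where $e$ and $F$ run over the edges and faces of the torus
decomposition.
\end{thmA}

This is a counterpart for sails of the ``$24$'' formula of V.~Batyrev
and K.~Schaller for canonical Fano polytopes~\cite{BS}. The term
$r-1/r$ is familiar from the Riemann--Roch formula for terminal
threefolds, see~\cite{Reid}.

\subsection{Faces at distance greater than one}

Put
$$
N=\sum_F\IS(F)\big(r(F)-1\big),
$$
summing again over the faces of the torus decomposition.

\begin{thmB}
Every periodic sail has a triangular face at integer distance greater
than one. Moreover, its torus decomposition has at most $3N$ edges. We
have $N=1$ if and only if the sail is equivalent to the sail of
$\Z[\rho_a]$ for some $a\ge-1$, and in that case there are exactly
three edges.
\end{thmB}

In particular, no periodic sail consists of quadrangles alone.

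\subsection{Faces at distance one}

\begin{thmC}
Let $\rho^3=2\rho^2+5\rho+1$. The torus decomposition for the order
$\Z+7\Z[\rho]$ consists of two triangles. One has integer area $1$ and
integer distance $2$. The other has integer area $3$ and integer
distance $3$. Thus this sail has no face at integer distance one.
\end{thmC}

In matrix terms, this is the sail in the octant containing $(1,0,0)$
for
$$
\begin{pmatrix}9&0&49\\1&9&35\\0&7&23\end{pmatrix}\in SL(3,\Z),
$$
the matrix of multiplication by $7\rho+9$ in the basis
$1,7\rho,7\rho^2$.

\subsection{Indecomposable elements}

\begin{corD}
Every lattice of rank three in a totally real cubic field has an
indecomposable element off its sail. The number of $\Xi$-orbits of
such elements is at least one third of the number of edges of the
torus decomposition. There is exactly one orbit if and only if the
sail is equivalent to that of a simplest cubic order.
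\end{corD}

\section{Proof of Theorem A}

We project the sail along each of its integer points, apply a
classical planar formula to each projection, and add the results over
the torus. The classification of empty pyramids lets us evaluate the
sum triangle by triangle.

\subsection{Preliminary definitions and statements}

The planar facts in this subsection are classical,
see~\cite[\S\S2.5, 2.6]{Ful}.

Consider an angle less than $\pi$ in a plane lattice. Suppose it is
spanned by primitive vectors $q,q'$ that generate a sublattice of
index $r$. Take the convex hull of the nonzero lattice points of the
angle. The lattice points on its compact edges form a sequence
$q=q_0,q_1,\dots,q_{k+1}=q'$, which we call the \emph{chain} of the
angle. Consecutive vectors of the chain form bases of the lattice, and
$q_{i-1}+q_{i+1}=b_iq_i$ with integers $b_i\ge2$. The neighbour $q_1$
of $q$ is the unique lattice point of the form
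\begin{equation}\label{neighbour}
\alpha q+\frac1r\,q',\qquad 0\le\alpha<1 .
\end{equation}

\begin{definition}
The \emph{weight} of the angle is $\sum_{i=1}^k(b_i-3)$. It is zero
if $r=1$.
\end{definition}

Suppose now that a finite set of primitive vectors divides the plane
into angles less than $\pi$. Each vector $q$ of the set has neighbours
$q^-$ and $q^+$ in the chains of the two angles adjacent to it. Define
the integer $b(q)$ by $q^-+q^+=b(q)\,q$.

\begin{lemma}\label{twelve}
The numbers $b(q)-3$ and the weights of all the angles add up to
$-12$.
\end{lemma}

\begin{proof}
Together the chains form a cycle of $n$ vectors going once around the
origin, in which consecutive vectors are bases. For such a cycle the
coefficients in the relations $q_{i-1}+q_{i+1}=b_iq_i$ add up to
$3n-12$, see~\cite[\S2.5]{Ful}.
\end{proof}

\begin{lemma}\label{adjacent}
If $r\ge2$, then the weights of the angles spanned by $q,q'$ and by
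$q,-q'$ add up to $-2$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{twelve} to $\pm q,\pm q'$. In~\eqref{neighbour} we
have $\alpha>0$, since $q'$ is primitive and $r\ge2$. So the other
neighbour of $q$ is $(1-\alpha)q-q'/r$, and $b(q)=1$. The same holds
for all four vectors. Opposite angles have equal weights. Hence the
required sum $\sigma$ satisfies $-8+2\sigma=-12$.
\end{proof}

We use White's theorem in the following form; compare List ``P''
in~\cite{KarPyr}.

\begin{theorem}[G.~K.~White~\cite{Whi}]\label{white}
Let $Oxyz$ be an empty tetrahedron, and let $x,y,z$ generate a
sublattice of index $r\ge2$. Then, after a permutation of $x,y,z$, the
lattice $\Lambda$ is generated by $x$, $y$, $z$ and
$(x+\xi y-\xi z)/r$ for some integer $\xi$ coprime to $r$.
\end{theorem}

\subsection{The contribution of a triangle}

Divide one face from each $\Xi$-orbit into empty triangles, and
transport these subdivisions by $\Xi$. We obtain a $\Xi$-invariant
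triangulation $\mathcal T$ of the sail whose vertices are all the
integer points of the sail.

For a triangle $\tau$ of $\mathcal T$ lying in a face $F$ we have
$\ell_\tau=\ell_F$ and $r(\tau)=r(F)$. The vertices of $\tau$ generate
a sublattice of index $r(\tau)$. The tetrahedron with apex $O$ and
base $\tau$ is empty, because $\ell_\tau\ge1$ on $\Lambda\cap C$. In
particular, any two vertices of $\tau$ form a basis of the integer
points in the plane that they span.

Let $\tau=xyz$ and $r=r(\tau)\ge2$. Name the vertices as in
Theorem~\ref{white}. The nonzero integer points whose coordinates in
the basis $x,y,z$ lie in $[0,1)$ are
\begin{equation}\label{gk}
g_k=\frac kr\,x+\Big\{\frac{k\xi}r\Big\}y+\Big\{\frac{-k\xi}r\Big\}z,
\qquad k=1,\dots,r-1,
\end{equation}
where braces denote fractional parts. They satisfy
$\ell_\tau(g_k)=1+k/r$.

For a vertex $u$ of any triangle $\tau$ of $\mathcal T$, let
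$p(\tau,u)$ be the integer point whose $u$-coordinate is $1/r(\tau)$
and whose other two coordinates lie in $[0,1)$. If $r(\tau)=1$, then
$p(\tau,u)=u$. Otherwise
$$
p(\tau,x)=g_1,\qquad p(\tau,y)=g_\eta,\qquad p(\tau,z)=g_{r-\eta},
$$
where $0<\eta<r$ and $\eta\xi\equiv1\pmod r$.

Projection along $u$ maps the cone over $\tau$ onto an angle in the
plane lattice $\Lambda/\Z u$. Denote its weight by $\theta(\tau,u)$.
We mark images under such projections with a bar. The images of the
other two vertices of $\tau$ are primitive and generate a sublattice
of index $r(\tau)$.

\begin{lemma}\label{triangle}
For every triangle $\tau$ of $\mathcal T$, with $r=r(\tau)$, we have
$$
\sum_u\Big(\ell_\tau\big(p(\tau,u)\big)+\theta(\tau,u)\Big)
=3-\Big(r-\frac1r\Big),
$$
where $u$ runs over the vertices of $\tau$.
\end{lemma}

\begin{proof}
For $r=1$ each summand equals one. Let $r\ge2$. The values of
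$\ell_\tau$ add up to
$$
\Big(1+\frac1r\Big)+\Big(1+\frac\eta r\Big)
+\Big(1+\frac{r-\eta}r\Big)=4+\frac1r .
$$

The lattice $\Lambda/\Z x$ is generated by $\bar y$, $\bar z$ and
$(\bar y-\bar z)/r$. So the chain at $x$ consists of $r+1$ equally
spaced points of the segment $\bar y\bar z$. All its coefficients
equal $2$, and $\theta(\tau,x)=-(r-1)$.

The lattice $\Lambda/\Z y$ is generated by $\bar x$, $\bar z$ and
$(\bar x-\xi\bar z)/r$. The lattice $\Lambda/\Z z$ is generated by
$\bar x$, $\bar y$ and $(\bar x+\xi\bar y)/r$. The map
$\bar x\mapsto\bar x$, $\bar z\mapsto-\bar y$ is an isomorphism
between them. By Lemma~\ref{adjacent} we get
$\theta(\tau,y)+\theta(\tau,z)=-2$.

The total is $4+1/r-(r-1)-2=3-r+1/r$.
\end{proof}

\subsection{The contribution of an edge}

Let $v$ be a vertex of $\mathcal T$. The cones over the triangles at
$v$ surround the ray through $v$. So the vectors
$\bar w\in\Lambda/\Z v$, for $w$ adjacent to $v$, divide the plane
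into angles less than $\pi$. Put $b(v,w)=b(\bar w)$. Thus each edge of
$\mathcal T$ carries two integers, one at each end. For unimodular
cones these are, up to sign, the double weights used
in~\cite{Oda,Tsu}.

An edge of $\mathcal T$ contained in an edge of the sail inherits its
bend. The other edges of $\mathcal T$ are given bend zero. Then
\eqref{bend} holds for any two adjacent triangles.

\begin{lemma}\label{edge}
Let $e=vw$ be the common edge of triangles $\tau=vwu$ and
$\tau'=vwu'$. Put $p=p(\tau,u)$ and $p'=p(\tau',u')$. Then
$$
b(v,w)+b(w,v)=\kappa(e)+\ell_\tau(p)+\ell_{\tau'}(p').
$$
\end{lemma}

\begin{proof}
The points $v,w$ form a basis of $\Lambda\cap\ker\nu_e$. Hence
$\nu_e(u)=r(\tau)$ and $\nu_e(u')=-r(\tau')$, which gives
$\nu_e(p)=1$ and $\nu_e(p')=-1$. So $p+p'$ is an integer combination
of $v$ and $w$.

By~\eqref{neighbour}, the images of $p$ and $p'$ in $\Lambda/\Z v$ are
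the two neighbours of $\bar w$. Likewise, their images in
$\Lambda/\Z w$ are the two neighbours of $\bar v$. Therefore
$$
p+p'=b(w,v)\,v+b(v,w)\,w .
$$
Apply $\ell_\tau$ to this equality and note that
$\ell_\tau(p')=\ell_{\tau'}(p')+\kappa(e)$ by~\eqref{bend}.
\end{proof}

\subsection{Summation over the torus}

Let $\mathcal T/\Xi$ have $V$ vertices. The torus has Euler
characteristic zero, so there are $3V$ edges and $2V$ triangles. Apply
Lemma~\ref{twelve} at one vertex from each orbit and add the results.
Each end of an edge and each corner of a triangle of $\mathcal T/\Xi$
is counted once. Using Lemmas~\ref{edge} and~\ref{triangle}, we get
\begin{align*}
-12V&=\sum_{e=vw}\big(b(v,w)+b(w,v)-6\big)
      +\sum_\tau\sum_u\theta(\tau,u)\\
&=\sum_e\kappa(e)-18V
  +\sum_\tau\sum_u\Big(\ell_\tau\big(p(\tau,u)\big)+\theta(\tau,u)\Big)\\
&=\sum_e\kappa(e)-18V+6V-\sum_\tau\Big(r(\tau)-\frac1{r(\tau)}\Big).
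\end{align*}
So the two sums in the last line are equal. An edge of the sail of
integer length $l$ consists of $l$ edges of $\mathcal T$, and a face
$F$ consists of $\IS(F)$ triangles. Theorem~A follows. \qed

\section{Proof of Theorem B}

\subsection{Existence of a triangle and the bound on edges}

We need the following part of the classification of faces.

\begin{theorem}[O.~N.~Karpenkov {\cite[Theorem B]{KarPyr}}]\label{far}
A compact face of a two-dimensional sail at integer distance greater
than one is a triangle.
\end{theorem}

The left-hand side in Theorem~A is positive. Hence some face has
$r(F)>1$, and this face is a triangle by Theorem~\ref{far}.

Let the faces on the two sides of an edge $e$ have integer distances
$r$ and $r'$. Then
\begin{equation}\label{one}
\Il(e)\kappa(e)+\Big(1-\frac1r\Big)+\Big(1-\frac1{r'}\Big)\ge1 .
\end{equation}
This is clear if $r,r'\ge2$. If $r'=1$, then $r\kappa(e)$ is a
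positive integer by~\eqref{bend}, and \eqref{one} follows again.

Add~\eqref{one} over the $E$ edges of the torus decomposition. Only
faces with $r(F)\ge2$ contribute to the brackets, and each of them has
three sides. By Theorem~A,
\begin{equation}\label{count}
\begin{aligned}
E&\le\sum_F\bigg(\IS(F)\Big(r(F)-\frac1{r(F)}\Big)
       +3\Big(1-\frac1{r(F)}\Big)\bigg)\\
 &\le\sum_F\IS(F)\big(r(F)-1\big)\frac{r(F)+4}{r(F)}\le3N .
\end{aligned}
\end{equation}
It remains to describe the sails with $N=1$.

\subsection{Recognition of sails with two triangles}

The next lemma is a version of the test for fundamental domains
in~\cite{KarConstr}. We shall also use it in Section~4.

\begin{lemma}\label{test}
Suppose that $1\in\Lambda$ and $s,t\in\Xi$. Let $\Delta$ be the
triangle with vertices $1,s,t$, and let $\Delta'$ be the triangle with
vertices $1,t,t/s$. Assume the following.
\begin{enumerate}
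\item The projections of $s$, $t$, $t/s$, $1/s$, $1/t$, $s/t$ along
$1$ go once around the origin in this cyclic order, and the
determinants of consecutive pairs are nonzero and of the same sign.
\item The pyramids over $\Delta$ and $\Delta'$ are completely empty.
\item The function $\ell_\Delta$ is greater than one at $st$, $s/t$
and $t/s$.
\end{enumerate}
Then $s$ and $t$ generate $\Xi$, and the torus decomposition consists
of the two faces $\Delta$ and $\Delta'$.
\end{lemma}

\begin{proof}
{\bf 1. The cones tile $C$.} Triangulate $\R^2$ by the integer
translates of the triangles $\{0,e_1,e_2\}$ and $\{0,e_2,e_2-e_1\}$.
Send $(i,j)$ to $s^it^j$, extend affinely to each triangle, and
project to the space $P\cong\R^2$ of rays of $C$. This gives an
equivariant map $f\colon\R^2\to P$.

By (1), $f$ is injective on the open star of $0$. So $f$ is a local
homeomorphism there, and by equivariance everywhere. It induces a
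local homeomorphism of compact tori $\R^2/\Z^2\to P/\Xi$, which is
therefore a covering. Its lift $f$ to the universal covers is a
homeomorphism. Hence the cones over the triangles $s^it^j\Delta$ and
$s^it^j\Delta'$ tile $C$.

{\bf 2. The triangles are the faces.} Let $\psi\colon C\to\R$ be
linear on each of these cones and equal to one on each triangle. Up to
multiplication by $s^it^j$, every edge is a side of $\Delta$. The
vertices opposite to $\Delta$ across its sides are $st$, $s/t$ and
$t/s$. So by (3), near an interior point of a wall between two cones,
$\psi$ is the minimum of two distinct linear functions. It follows
that $\psi$ is concave along every segment that avoids the rays
through the vertices. By continuity it is concave on $C$.

Thus $\{\psi\ge1\}$ is convex. By (2) it contains $\Lambda\cap C$, and
hence the convex hull of $\Lambda\cap C$. Our triangles lie in this
hull and on the boundary of $\{\psi\ge1\}$, so they lie on the sail.
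They meet every ray of $C$, so they form the whole sail. Adjacent
triangles are not coplanar, so each triangle is a face. Finally, an
element of $\Xi$ takes the vertex $1$ to a vertex, and therefore
equals some $s^it^j$.
\end{proof}

Two observations shorten the check of (1). Since $s$ and $t$ have norm
one, the six determinants take alternately the values of the first
two. Also, the projections go around only once if one of their
coordinates changes sign only twice along the cycle, zeros being
ignored.

\subsection{The simplest cubic orders}

These sails are known, see~\cite[\S22.6]{KarBook} and~\cite{KM}. We
include a check that covers all $a\ge-1$. Put $\rho=\rho_a$,
$s=\rho^2$, $t=(1+\rho)^2$ and $D=a^2+3a+3$. Both $s$ and $t$ are
squares of units of $\Z[\rho]$. In the basis $1,\rho,\rho^2$ we have
\begin{gather*}
s=(0,0,1),\qquad t=(1,2,1),\\
t/s=(D+1,\ a^2+a+1,\ -a-1),\qquad 1/s=(a^2+5a+9,\ D-2,\ -a-3),\\
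1/t=(2-a,\ -a^2-a-1,\ a),\qquad s/t=(-a-1,\ -D,\ a+2),\\
st=(a+2,\ a^2+5a+7,\ D+1).
\end{gather*}
Projection along $1$ deletes the first coordinate. The first two
determinants are $-2$ and $-D$, and the last coordinate changes sign
twice. This gives (1).

In these coordinates $\delta_\Delta=(2,-1,2)$ and
$\delta_{\Delta'}=(1,-1,2)$. So $r(\Delta)=2$, $\IS(\Delta)=1$,
$r(\Delta')=1$ and $\IS(\Delta')=D$. The pyramid over $\Delta'$ is
completely empty because $r(\Delta')=1$. The pyramid over $\Delta$ is
completely empty because $\Lambda$ is generated by $1$, $s$, $t$ and
$(1+s+t)/2$. This gives (2). Finally, $\delta_\Delta$ equals $D+2>2$
at each of $st$, $s/t$ and $t/s$, which gives (3).

By Lemma~\ref{test}, the sail of $\Z[\rho_a]$ has $N=1$, and its face
at distance one has integer area $a^2+3a+3$.

\subsection{Sails with $N=1$}

Consider any periodic sail with $N=1$.

{\bf 1. The torus decomposition.} Exactly one face $\Delta$ of the
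torus decomposition is at distance greater than one. It has
$r(\Delta)=2$ and $\IS(\Delta)=1$. The numbers of sides of all faces
add up to the even number $2E\le6$, and $\Delta$ contributes three. So
there is exactly one more face $\Delta'$, it is a triangle, and $E=3$.
Put $D=\IS(\Delta')$.

Now~\eqref{count} is an equality, and hence so is~\eqref{one} for each
edge. It follows that no edge has $\Delta$ on both sides. So each of
the three edges separates $\Delta$ from $\Delta'$, and has $\Il(e)=1$
and $\kappa(e)=1/2$. The torus is therefore a quadrangle with opposite
sides identified, divided by a diagonal.

Thus a vertex $v$ of the sail has six adjacent vertices
$w_1,\dots,w_6$, indexed cyclically modulo $6$. An element of $\Xi$
takes the pair $(w_i,v)$ to $(v,w_{i+3})$. Write
$[i,j]=\det(\bar w_i,\bar w_j)$ in $\Lambda/\Z v$. Choose the
numbering and the orientation so that $[i,i+1]=2$ for odd $i$ and
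$[i,i+1]=D$ for even $i$.

{\bf 2. Relations along the edges.} Let $vwu$ and $vwu'$ be adjacent
faces in the orbits of $\Delta$ and $\Delta'$, and let $e=vw$. Then
$\nu_e(u)=2$ and $\nu_e(u')=-D$. So
\begin{equation}\label{rel}
Du+2u'=c(w,v)\,v+c(v,w)\,w
\end{equation}
with integer coefficients. By~\eqref{bend}, the function $\ell_{vwu}$
equals $1+D/2$ at $u'$. Applying it to~\eqref{rel} gives
$c(v,w)+c(w,v)=2m$, where $m=D+1$.

Put $c_i=c(v,w_i)$. Then $c_i+c_{i+3}=2m$. Projecting~\eqref{rel}
along $v$ shows that $c_i=[i-1,i+1]$. The Pl\"ucker relations for the
indices $1,2,3,4$ and $4,5,6,1$ read
$$
c_2c_3=4+D\,[1,4],\qquad c_5c_6=D^2-2\,[1,4].
$$
Hence $2c_2c_3+Dc_5c_6=D^3+8$. The same holds with all indices shifted
by $2$ or by $4$.

{\bf 3. Solving the equations.} Write
$(c_1,c_3,c_5)=(m+\alpha,m+\beta,m+\gamma)$, so that
$(c_4,c_6,c_2)=(m-\alpha,m-\beta,m-\gamma)$. Put $M=4D-3>0$ and
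$k=m(D-2)/(D+2)$. After division by $D+2$ the three equations become
$$
\alpha\beta+k(\alpha-\beta)=\beta\gamma+k(\beta-\gamma)
=\gamma\alpha+k(\gamma-\alpha)=M .
$$
Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions
of $\alpha,\beta,\gamma$. Adding the equations gives $\sigma_2=3M$.
Adding them with the factors $\gamma,\alpha,\beta$ gives
$3\sigma_3=M\sigma_1$.

The inequality $\sigma_2^2\ge3\sigma_1\sigma_3$, valid for any three
real numbers, now yields $\sigma_1^2\le9M=3\sigma_2$. This forces
$\alpha=\beta=\gamma$ and $\alpha^2=4D-3$. Renumbering by
$i\mapsto3-i$ and reversing the orientation changes the sign of
$\alpha$. So we may assume that $\alpha=2a+3$ with $a\ge-1$, and then
$D=a^2+3a+3$.

{\bf 4. Uniqueness.} Orient $\R^3$ by the basis $v,w_1,w_2$. By
Step~3, the coefficient of $w$ in~\eqref{rel} is $m+\alpha$ whenever
$(v,w,u)$ is positively oriented, and the coefficient of $v$ is then
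$m-\alpha$. So all the relations~\eqref{rel} are determined by $D$.

Take two sails with $N=1$ and the same $D$. Map the positively ordered
vertices of a face of type $\Delta$ in one of them linearly to those
of such a face in the other. By Theorem~\ref{white}, each lattice is
generated by these vertices and their half-sum, so the lattices
correspond. By~\eqref{rel}, the sails then correspond face by face.
Therefore our sail is equivalent to that of $\Z[\rho_a]$. Theorem~B is
proved. \qed

\subsection{Proof of Corollary D}

By Theorem~B it suffices to show that the indecomposable elements off
the sail form $N$ orbits. For rings of integers this is
\cite[Theorem 2.7]{KM}; see also~\cite{Seb}. The same argument works
for every lattice, as follows.

An indecomposable point in the cone over a triangle $\tau$ of
$\mathcal T$ is a vertex of $\tau$ or one of the $r(\tau)-1$
points~\eqref{gk}. Each point~\eqref{gk} is interior to this cone and
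satisfies $1<\ell_\tau<2$. So it lies off the sail and is
indecomposable. Summation over $\mathcal T/\Xi$ gives $N$. \qed

\section{Proof of Theorem C}

\subsection{Verification of the example}

Let $\Lambda=\Z+7\Z[\rho]$, where $\rho^3=2\rho^2+5\rho+1$. Put
$$
s=7\rho+9,\qquad t=14\rho^2+21\rho+4 .
$$
In the basis $1,7\rho,7\rho^2$ of $\Lambda$, direct multiplication
gives
\begin{gather*}
s=(9,1,0),\qquad t=(4,3,2),\qquad t/s=(-5,-3,1),\\
1/s=(-38,-23,7),\qquad 1/t=(37,2,-1),\qquad s/t=(284,20,-9),\\
st=(134,101,67).
\end{gather*}
So $s$ and $t$ are units of the ring $\Lambda$. The elements $s$,
$1/t$, $t/s$ have sum $41$ and product $1$, and their inverses have
sum $250$. They are therefore roots of $X^3-41X^2+250X-1$, which has
no root $X\le0$. Hence they are totally positive, and $s,t\in\Xi$. We
check the conditions of Lemma~\ref{test}.

{\bf 1. The projections.} They are
$$
(1,0),\quad(3,2),\quad(-3,1),\quad(-23,7),\quad(2,-1),\quad(20,-9).
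$$
The consecutive determinants are $2,9,2,9,2,9$, and the last
coordinate changes sign twice.

{\bf 2. The pyramids.} The vertices of $\Delta$ generate a sublattice
of index $2$. The other coset contains $(1+s+t)/2=(7,2,1)$, whose
coefficients add up to $3/2$. So the pyramid over $\Delta$ is
completely empty.

The vertices of $\Delta'$ generate a sublattice of index $9$. The
quotient group is generated by the integer point
$$
\tfrac19\big(4\cdot1+t+7\cdot t/s\big)=(-3,-2,1).
$$
Modulo $9$, a nonzero multiple of $(4,1,7)$ is a permutation of
$(1,4,7)$, $(2,5,8)$, $(3,3,3)$ or $(6,6,6)$. Each of these triples
has sum at least $9$. Hence $\ell_{\Delta'}\ge1$ at every nonzero
integer point of the cone over $\Delta'$, and the second pyramid is
completely empty too.

{\bf 3. Convexity.} The primitive function
$\delta_\Delta=(2,-16,21)$ equals $2$ at $1$, $s$ and $t$. It equals
$59$ at each of $st$, $s/t$ and $t/s$.

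By Lemma~\ref{test}, the torus decomposition consists of $\Delta$ and
$\Delta'$. We have just seen that $r(\Delta)=2$. The primitive
function $\delta_{\Delta'}=(3,-5,3)$ equals $3$ at $1$, $t$ and $t/s$,
so $r(\Delta')=3$. The indices $2$ and $9$ now give $\IS(\Delta)=1$
and $\IS(\Delta')=3$. Theorem~C is proved. \qed

\begin{remark}
All three edges have integer length one. Their bends satisfy
$1+9\kappa=59/2$, so $\kappa=19/6$. For this sail Theorem~A reads
$$
3\cdot\frac{19}6=\Big(2-\frac12\Big)+3\Big(3-\frac13\Big).
$$
\end{remark}

\subsection{A restriction on sails without faces at distance one}

In the example, the convex hull of the six projections is the triangle
with vertices $(3,2)$, $(-23,7)$ and $(20,-9)$. Part (b) of the
conjecture can fail only when this happens at every integer point of
the sail.

\begin{proposition}
Suppose that a periodic sail has no face at integer distance one. Then
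for each vertex $v$ of $\mathcal T$ the images in $\Lambda/\Z v$ of
the adjacent vertices have a triangle as their convex hull.
\end{proposition}

\begin{proof}
Let $H_v$ be this convex hull. It contains the origin and the chains
of all the angles at $v$. If $b(v,w)\ge2$, then $\bar w$ is a convex
combination of the origin and the two neighbours of $\bar w$. So every
vertex $\bar w$ of $H_v$ has $b(v,w)\le1$.

By assumption, every point $p(\tau,u)$ is of the form~\eqref{gk}, so
$\ell_\tau(p(\tau,u))>1$. Lemma~\ref{edge} gives $b(v,w)+b(w,v)>2$.
Thus $b\le1$ at no more than one end of each of the $3V$ edges of
$\mathcal T/\Xi$. The $V$ polygons $H_v$ therefore have at most $3V$
vertices in total, and each is a triangle.
\end{proof}

\section{Unsolved questions and problems}

Theorem~C leaves open how often part (b) of the conjecture fails, and
whether a weaker form of it holds.

\begin{problem}
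Are there infinitely many nonequivalent periodic sails with no face at
integer distance one? Can the ring of integers of a cubic field have
such a sail?
\end{problem}

\begin{problem}
Is there a constant $R$ such that every periodic two-dimensional sail
has a face at integer distance at most $R$? Can one take $R=2$?
\end{problem}

The proof of Theorem~A uses periodicity only in the summation over the
torus.

\begin{problem}
Consider a simplicial cone in $\R^3$ with no nonzero integer point on
its bounding planes and no edge in a rational plane. Must its sail
have a face at integer distance greater than one?
\end{problem}

\end{document}
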